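# The Holepunch Theorem for paths of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevin's Holepunch Theorem precolours a boundary path of length four in a plane graph, except for two "holes", so that every colouring of the holes extends to the whole graph. We prove a version for paths of every length, with no hypothesis on common neighbours and with at most two precoloured vertices off the path. A hole needs five colours, or six if it has a chord to the complementary boundary path. In this generality six cannot be replaced by five, for any length.

## 1. Introduction

Let $G$ be a plane graph with outer cycle $C$, and let
$$P=p_0\,q_0\,z_1\cdots z_k\,q_1\,p_1\qquad(k\ge1)$$
be a subpath of $C$. We call $q_0,q_1$ the *holes*. Put $Z=z_1\cdots z_k$, and let $B$ be the path from $p_0$ to $p_1$ obtained from $C$ by deleting $Z$ and the holes. We consider list assignments $L$ satisfying the following condition.

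> **(H)** The vertices of $Z$ and of $G\setminus C$ have lists of size at least 5. The vertices of $C\setminus P$ have lists of size at least 3. The lists $L(p_0),L(p_1)$ are nonempty, and $|L(p_0)|+|L(p_1)|\ge4$.

Let $\phi$ be a partial $L$-colouring that leaves the holes uncoloured. Write $L_\phi(q)$ for the set of colours of $L(q)$ not used by $\phi$ on a neighbour of $q$. Call $\phi$ **robust** if every proper extension of $\phi$ to the holes extends further to a proper colouring of $G$. Here the holes may receive any colours at all, while all other vertices are coloured from their lists.

### Previous results

**Holepunch Theorem** (Nevin [1]). *Assume (H), $k=1$ and $|L(q_0)|,|L(q_1)|\ge5$. Assume also that $q_0,z_1,q_1$ have no common neighbour in $C\setminus P$. Then there is a partial $L$-colouring $\phi$ of $V(C)\setminus\{q_0,q_1\}$, colouring $p_0,z_1,p_1$, such that $|L_\phi(q_i)|\ge3$ for $i=0,1$ and every $L$-colouring of the holes extending $\phi$ extends to $G$.*

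The revised account [2] states this under stronger hypotheses: one of $p_0,p_1$ has three colours, and $q_0,q_1$ have no common neighbour in $C\setminus P$. It also gives two analogues for paths of length five. These results are applied in [3]. I know of no such result for paths of length six or more.

### New results

Let $v_i$ be the neighbour of $q_i$ on $B$ that is farthest from $p_i$. Put $\ell_i=2$ if $v_i=p_i$, and $\ell_i=3$ otherwise.

**Theorem A.** *Assume (H), with $k\ge1$ arbitrary. Then there is a robust $L$-colouring $\phi$ of $V(Z)\cup\{p_0,v_0,v_1,p_1\}$ such that*
$$|L_\phi(q_i)|\ge\min\{3,\ |L(q_i)|-\ell_i\}\qquad(i=0,1).$$

This has two immediate consequences.

* If no chord joins a hole to $B$, the Holepunch Theorem holds for **every length** with its original list sizes, and no vertex outside $P$ needs to be coloured.
* In **every** graph, and for every length, its conclusion holds if each hole with a chord to $B$ has six colours. No hypothesis on common neighbours is needed.

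Section 7 shows that six is needed in the second statement, and that the bounds in (H) on $p_0,p_1$ and on $Z$ cannot be lowered.

The main step is the following theorem, which allows arbitrary chords.

**Theorem B.** *Let $q_0z_1\cdots z_kq_1$, with $k\ge1$, be a path on the outer cycle $C$ of a plane graph. Suppose that the $z_j$ and the vertices off $C$ have lists of size at least 5, and that the other vertices of $C-\{q_0,q_1\}$ have lists of size at least 3. Then $z_1\cdots z_k$ has a robust $L$-colouring.*

It gives a second case in which five colours at the holes suffice for every length, now with chords at the holes allowed.

**Corollary C.** *Assume (H) and $|L(q_0)|,|L(q_1)|\ge5$. Suppose that each $p_i$ is incident with no chord of $C$ and has a colour missing from the list of its neighbour on $B$. Then $P-\{q_0,q_1\}$ has a robust $L$-colouring $\phi$ with $|L_\phi(q_i)|\ge3$ for $i=0,1$.*

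One case is not settled here. If a hole has only five colours and has a chord to $B$, then outside Corollary C our results leave it two colours rather than three. Nevin obtains three when $k=1$, under his hypothesis on common neighbours. I neither reprove that case nor extend it to $k\ge2$.

The proofs rest only on theorems of Thomassen and of Postle and Thomas. Reserving two colours for a vertex is Thomassen's device [6]. Lemma 1(a), and its use for colouring along a path with 3-lists, are due to Nevin [1, 2, 3].

## 2. Tools

A *disc graph* is a graph drawn without crossings in a closed disc. Vertices on the bounding circle are *outer* and the others are *inner*. An *outer path* is a path drawn along the circle. Lists are *normal* if outer vertices have at least 3 colours and inner vertices at least 5. After deleting outer vertices, we may redraw the circle so that their neighbours become outer.

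In (T1)–(T4), the graph is a disc graph and the lists are normal apart from the stated exceptions. Precoloured vertices may have arbitrary colours.

**(T1)** (Thomassen [6].) A proper precolouring of one outer vertex, or of two adjacent outer vertices, extends to the graph.

**(T2)** (Postle and Thomas [4].) If at most two outer vertices have lists of size 2, the graph is colourable.

**(T3)** (Postle and Thomas [5, Theorem 1.3].) Suppose that an outer vertex $q$ is precoloured and at most one other outer vertex has a list of size 2. If the precolouring does not extend, then two neighbours of $q$ have the same list, of size 3.

In [5] the obstruction is a "colouring harmonica"; (T3) records only its first triangle.

Now let $pqv$ be an outer path. A triple of colours $(a,s,d)$ with $s\notin\{a,d\}$ is *bad* if no proper colouring gives these colours to $p,q,v$ and colours the other vertices from their lists.

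**(T4)** (Thomassen [7, Lemma 1 and Theorem 3]; stated in this form in [2, Section 2].) Either there is at most one bad triple, or there is a *fan*: a path $p\,r_1\cdots r_n\,v$, with $n\ge0$, of outer vertices all adjacent to $q$.

These results are usually stated for graphs with an outer cycle. To obtain that form, join consecutive nonadjacent outer vertices through new vertices of degree two with fresh 3-lists. If the precoloured edge in (T1) is a chord, apply the theorem on both sides of it.

We use two consequences of (T1). First, if an edge between outer vertices cuts off a part of the disc with normal lists, that part can be discarded and coloured last. The second is the following.

**(T0)** If an outer path on three vertices is properly precoloured and all other vertices have 5-lists, the precolouring extends.

For this, delete one end of the path, remove its colour from the lists of its neighbours, and apply (T1).

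**Lemma 1.** *Let $pqv$ be an outer path of a disc graph whose other vertices have normal lists. Call a pair $(a,d)$ good if no triple $(a,s,d)$ is bad.*

*(a) If $A,D$ are nonempty sets of colours with $|A|+|D|\ge4$, then $A\times D$ contains a good pair. Hence between any two 3-sets there is a bijection all of whose pairs are good.*

*(b) If $p$ and $v$ are nonadjacent, every 5-set contains a 3-set $S$ with this property: for all colours $a,d$ there is $s\in S\setminus\{a,d\}$ such that $(a,s,d)$ is not bad.*

*Proof.* The second sentence of (a) follows from the first by Hall's theorem. If there is at most one bad triple, (a) is clear, and for (b) we omit its middle colour from $S$.

So suppose that there is a fan, and shrink each $L(r_i)$ to size 3. By (T0) and (T1), every colouring of the fan together with $q$ extends to the graph.

Let $(a,s,d)$ be bad, and colour $r_1,r_2,\dots$ greedily. If some $r_i$ had two choices, we could finish by colouring $r_n,\dots,r_i$ in that order. So there are colours $c_0=a,c_1,\dots,c_n=d$ with
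$$L(r_i)=\{s,c_{i-1},c_i\}\qquad(1\le i\le n).$$
In terms of indicator vectors,
$$\sum_{i=1}^n(-1)^{i-1}\mathbf 1_{L(r_i)}=\begin{cases}\mathbf 1_a-\mathbf 1_d&\text{if $n$ is even,}\\ \mathbf 1_a+\mathbf 1_s+\mathbf 1_d&\text{if $n$ is odd.}\end{cases}$$
The left side does not depend on the triple. Hence the pairs $(a,d)$ that are not good satisfy one of the following:

* there is at most one of them;
* they all have $a=d$;
* they all consist of two distinct colours from one fixed 3-set.

In the first two cases (a) is immediate. In the third, take $a=d$ if $A\cap D\neq\emptyset$. Otherwise $A\cup D$ contains a colour outside the 3-set, and we use it.

For (b) we have $n\ge1$, and every bad triple has $a,s\in L(r_1)$. Choose $S$ to contain two colours outside $L(r_1)$. If $a\notin L(r_1)$, any $s\in S\setminus\{a,d\}$ works. If $a\in L(r_1)$, use one of those two colours that differs from $d$. ∎

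## 3. Colouring a path with 5-lists

Let $R$ be an induced outer path, and let $y\notin V(R)$ have a neighbour on $R$.

* The *span* of $y$ is the shortest subpath of $R$ containing all its neighbours on $R$.
* The *lens* of $y$ is the subgraph in the closed region bounded by the span and the edges from $y$ to its ends. It is a single edge if the span is a single vertex.
* The *inside* of the lens consists of its vertices other than $y$ and those of $R$. These are inner vertices with no neighbours outside the lens.
* The vertex $y$ is *exposed* if it is not inside any lens.

Holes are ignored in these definitions.

By planarity, two lenses are nested or have disjoint interiors. So every neighbour of $R$ other than a hole is exposed or lies inside the lens of an exposed vertex. The exposed vertices are linearly ordered along $R$, and each of their spans ends no later than the next begins. When they are all inner, we can delete $R$ and the insides of the lenses, and redraw the arc formerly occupied by $R$ through the exposed vertices in this order.

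**Lemma 2.** *Let $K$ be a disc graph bounded by a cycle $y\,z_0\cdots z_m$, in which all vertices other than $y,z_0$ have lists of size at least 5. Give $z_0$ a colour $c$, and let $S$ be a 3-set with $c\notin S$. Then this extends to a colouring of $z_0\cdots z_m$ that is robust for the single hole $y$ and uses no colour of $S$ on a neighbour of $y$.*

Before proving the lemma, we describe how it is used.

**Walks.** Suppose that $R$ has 5-lists. Start with a coloured subpath, possibly a single vertex, whose ends are not interior to the span of an exposed vertex. Proceed towards the ends of $R$.

* Along an edge lying in no span, colour the next vertex properly.
* On reaching the span of an exposed vertex $y$ at a vertex of colour $c$, choose a 3-set $S_y$ with $c\notin S_y$, and colour the span by Lemma 2. If the span is a single vertex, there is nothing more to colour.

Unless otherwise stated, $S_y\subseteq L(y)$. If $y$ has a 5-list, there are at least four choices for $S_y$.

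Let $\phi$ be the resulting colouring of $R$. The *reduced graph* is obtained by deleting $R$ and the insides of the lenses, and giving each exposed vertex $y$ the list $S_y$. Every colour of $S_y$ at $y$, together with $\phi$, extends over the lens of $y$. Therefore:

> A colouring of the reduced graph extends, together with $\phi$, to the whole graph, provided that the holes do not conflict with $\phi$.

Only the lists of the reduced graph depend on the choices made in the walk.

*Proof of Lemma 2.* We use induction on $|V(K)|$. If the path $z_0\cdots z_m$ has a chord, apply induction to the side containing $y$, and then colour the other side by (T1). If $y$ is adjacent to some $z_i$ with $0<i<m$, apply induction to the two sides of $yz_i$ in turn. The second application is possible because $z_i$ has received a colour outside $S$.

So assume that the cycle is induced, and consider the lenses over $z_0\cdots z_m$ in $K-y$. If the last edge of this path lies in the span of an exposed vertex $w$, let that span be $z_i\cdots z_m$. Otherwise put $i=m-1$. Walk from $z_0$ to $z_i$; induction allows this because the lenses are smaller than $K$. Then give $z_m$ a colour $c'\notin S\cup\{\phi(z_i)\}$.

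If $w$ exists, choose a 2-set $D\subseteq L(w)\setminus\{\phi(z_i),c'\}$. In the lens of $w$, add the edge $z_iz_m$ around the outside of the span, unless it is already present. The lens is then bounded by the triangle $wz_iz_m$. Delete $w$ and remove $D$ from the lists of its uncoloured neighbours in the lens. By (T1), the colours of $z_i,z_m$ extend to the rest of the lens. Use this colouring on the span. Both colours of $D$ remain available for $w$.

Now give $y$ any colour other than $c,c'$. Delete $z_0,\dots,z_{m-1}$ and the insides of the lenses. Each exposed vertex with span in $z_0\cdots z_i$ has its 3-set from the walk. Give $w$, if it exists, the list $D\cup\{c'\}$. The other uncoloured vertices keep their 5-lists. Apply (T1) with the precoloured edge $yz_m$. Since $w$ is adjacent to $z_m$, it receives a colour of $D$. So the colouring extends over all the lenses. ∎

## 4. One hole

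**Trimming.** In the reduced graphs below, two arcs of the circle start at a hole $q$. One carries the exposed vertices and the other carries outer vertices with 3-lists. On each arc take the neighbour of $q$ farthest from $q$, if there is one. Call these neighbours $w$ and $x$ respectively. To *trim* at $q$ is to discard the parts cut off by $qw$ and $qx$, keeping these two edges. The discarded parts can be coloured last, by (T1). After trimming, $w$ and $x$ are the only neighbours of $q$ on the two arcs.

**Lemma 3.** *Let $q\,z_1\cdots z_j$ be an outer path of a disc graph, where $z_1$ is the only neighbour of $q$ on $Z=z_1\cdots z_j$. Suppose that $Z$ and the inner vertices have 5-lists, and that the set $F$ of outer vertices off the path has 3-lists. Then every colour of $z_j$ extends to a colouring of $Z$ that is robust for the hole $q$.*

*Proof.* We use induction on the number of vertices. As in Lemma 2, we may assume that $Z$ is induced. Let $c$ be the colour of $z_j$.

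Suppose that the last neighbour on $Z$ of some $y\in F$ is $z_i$, with $i<j$. The edge $yz_i$ splits the graph into $G_1\ni q$ and $G_2\ni z_j$. Apply induction to $G_2$, with hole $y$. Then apply it to $G_1$, with hole $q$ and the colour just given to $z_i$. Every admissible colour of $q$ extends over $G_1$, and the resulting colour of $y$ extends over $G_2$.

We may therefore assume that every vertex of $F$ with a neighbour on $Z$ is adjacent to $z_j$. If there is no such vertex, walk from $z_j$ and apply (T1) to the reduced graph.

Otherwise let $y$ be the first such vertex on the arc that leaves $q$ away from $Z$. Discard the part cut off by $yz_j$ that does not contain $q$. Now $y$ is the only vertex of $F$ with a neighbour on $Z$, and it is the last exposed vertex.

Choose a 2-set $D\subseteq L(y)\setminus\{c\}$. Walk from $z_j$, taking for $S_y$ any 3-set that contains $D$ and avoids $c$. In the reduced graph, give $y$ the list $D$. Both arcs from $q$ end at $y$.

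If $q$ is adjacent to $y$, then for any colour of $q$ we can colour $y$ and apply (T1). Otherwise trim at $q$. If both $w$ and $x$ exist, arrange during the walk that $S_w\ne L(x)$. Then no two neighbours of $q$ have the same list of size 3. By (T3), every colour of $q$ extends. ∎

## 5. Two holes: proof of Theorem B

We prove the theorem for any disc graph $G$ with an outer path $q_0Zq_1$, where $Z=z_1\cdots z_k$. Let $F$ be the set of outer vertices off this path. Shrink the lists to size exactly 3 on $F$, and exactly 5 on $Z$ and on the inner vertices. We use induction on $|V(G)|$.

### Step 1: chords of the path

As before, we may assume that $Z$ is induced. Suppose that $q_0$ is adjacent to some $z_a$ with $a>1$. Apply induction to the side of $q_0z_a$ containing $q_1$. Then apply Lemma 2 to the other side, starting from $z_a$. By symmetry, we may assume that each hole has just one neighbour on $Z$.

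### Step 2: edges from $Z$ to $F$

Suppose that $y\in F$ has a neighbour on $Z$ and is not adjacent to $q_1$. Let $z_j$ be its last neighbour on $Z$. The edge $yz_j$ splits $G$ into $G_0\ni q_0$ and $G_1\ni q_1$.

Apply induction to $G_1$, with holes $y,q_1$. Then apply Lemma 3 to $G_0$, with the colour just given to $z_j$. The resulting colouring of $Z$ is robust: extend first over $G_0$, and then over $G_1$. The colour that $y$ receives cannot conflict with that of $q_1$, because these vertices are nonadjacent. The case where $y$ is not adjacent to $q_0$ is symmetric.

Suppose next that some vertex of $F$ has a neighbour on $Z$, and that every such vertex is adjacent to both holes. By planarity there is only one such vertex $y$. Give its first neighbour on $Z$ a colour outside $L(y)$, and walk from there with $S_y=L(y)$.

In the reduced graph, $y$ separates $q_0$ from $q_1$. Given the colours of the holes, colour $y$ differently from both. Then apply (T1) on each side, with the precoloured edges $q_0y$ and $q_1y$.

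So we may assume that no edge joins $Z$ to $F$. If the holes are adjacent, any walk gives a robust colouring, by (T1). Assume that they are nonadjacent.

### Step 3: long spans

Suppose that a vertex $y$ adjacent to neither hole has span $z_i\cdots z_j$ with $j\ge i+2$. Replace this part of $Z$ by $z_iyz_j$, discarding the rest of the lens, and apply induction. Extend the colouring of $z_iyz_j$ over the lens by (T0). The resulting colouring of $Z$ is robust, since $y$ is adjacent to neither hole.

We may therefore assume:

$$\text{An exposed vertex adjacent to neither hole has a span of length at most one.}\tag{$*$}$$

### Step 4: the remaining configuration

No further induction is used, so we may add vertices. If a hole has no exposed neighbour, add an inner vertex with a 5-list, adjacent to that hole and to its neighbour on $Z$. If a hole has no neighbour in $F$, add a pendant one with a 3-list.

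Let $H$ be the reduced graph, trimmed at both holes. Its lists are still to be chosen. In $H$, the hole $q_i$ has exactly one exposed neighbour $w_i$ and exactly one neighbour $x_i\in F$. Its other neighbours are inner vertices of $H$, with 5-lists. By planarity, $w_0$ precedes or equals $w_1$. Possibly $x_0=x_1$.

**Case 1: $w_0=w_1=y$.** Then $q_0yq_1$ is an outer path of $H$, and all other outer vertices of $H$ lie in $F$. Let $S\subseteq L(y)$ be the 3-set given by Lemma 1(b). Give the first neighbour of $y$ on $Z$ a colour outside $S$, and walk from there with $S_y=S$. By the choice of $S$, every colouring of the holes extends to $H$.

**Case 2: $w_0\ne w_1$.** We choose the lists of $w_0,w_1$ so that (T3) handles all colourings of the holes but one. We colour $H$ for that one in advance.

For $i=0,1$, choose a 2-set
$$D_i\subseteq L(w_i)\setminus L(x_i).$$
Let $M$ be the subpath of $Z$ from the last neighbour of $w_0$ to the first neighbour of $w_1$. Colour $M$ properly so that its ends receive colours $c_0\notin D_0$ and $c_1\notin D_1$. This is possible even if $M$ is a single vertex, since $|D_0\cup D_1|\le4$.

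An exposed vertex $y$ strictly between $w_0$ and $w_1$ is adjacent to neither hole. By $(*)$, its span is a vertex or an edge of $M$. Let $S_y$ consist of three colours of $L(y)$ not used on its span. By (T0), each of them extends over its lens. This fixes the lists of all vertices of $H$ other than the holes and $w_0,w_1$.

Choose 2-sets
$$\Theta_i\subseteq L(w_i)\setminus(D_i\cup\{c_i\})\qquad(i=0,1).$$

**Claim.** *$H$ has a colouring $\psi$ with $\psi(q_i)\in\Theta_i$ and $\psi(w_i)\in D_i$ for $i=0,1$, in which all other vertices are coloured from their lists.*

*Proof.* Suppose first that no inner vertex of $H$ is adjacent to both holes. Delete the holes, and remove $\Theta_i$ from the lists of the inner neighbours of $q_i$. These neighbours become outer and keep at least three colours. Give $w_i$ the list $D_i$ and apply (T2). Finally, give $q_i$ a colour of $\Theta_i$ different from the colour of $x_i$.

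Suppose instead that an inner vertex $y$ of $H$ is adjacent to both holes. The path $q_0yq_1$ splits $H$ into a part $H'$ containing the exposed vertices and a part $H''$ containing $x_0,x_1$. By Lemma 1(a) in $H''$, there is a good pair in $\Theta_0\times\Theta_1$. Colour the holes with it.

In $H'$, delete the holes and remove their colours from the lists of their neighbours. Each $w_i$ keeps $D_i$, because it is not adjacent to $q_{1-i}$ and $D_i\cap\Theta_i=\emptyset$. Every other neighbour of a hole, including $y$, keeps at least three colours. So (T2) colours $H'$. Since the pair is good, the colouring extends over $H''$. This proves the claim.

Put $\theta_i=\psi(q_i)$ and
$$S_{w_i}=D_i\cup\{\theta_i\}.$$
Since $c_i\notin S_{w_i}$, we can walk outwards from $M$ with these choices. This gives a colouring $\phi$ of $Z$. By construction,
$$S_{w_i}\cap L(x_i)\subseteq\{\theta_i\}\qquad(i=0,1).\tag{$**$}$$

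Let the holes receive colours $s_0,s_1$. If $(s_0,s_1)=(\theta_0,\theta_1)$, then $\psi$ is the required colouring of $H$.

Otherwise we may assume by symmetry that $s_1\ne\theta_1$. Delete $q_1$ and remove $s_1$ from the lists of its neighbours. By $(**)$, at most one of $w_1,x_1$ loses a colour, so at most one vertex now has a list of size 2. Every neighbour of $q_0$ other than $w_0,x_0$ has at least four colours. The lists of $w_0$ and $x_0$ are different, again by $(**)$. So (T3) extends the colour $s_0$ to the rest of $H$.

Thus $\phi$ is robust. ∎

## 6. Proofs of Theorem A and Corollary C

### Chords from the holes to $Z$

Let $z_a$ be the last neighbour of $q_0$ on $Z$, and let $z_b$ be the first neighbour of $q_1$. By planarity, $a\le b$. Discard the parts cut off by $q_0z_a$ and $q_1z_b$, so that $Z$ becomes $z_a\cdots z_b$.

Suppose that the remaining graph has a robust colouring with the required domain. In Theorem A, the hole $q_i$ then has at most $\ell_i$ coloured neighbours. In Corollary C it has two.

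Choose a 3-set $S_i$ that avoids the colours of these neighbours and contains as many colours of $L(q_i)$ as possible. Apply Lemma 2 with $S_i$ to the discarded part at $q_i$, if there is one, starting from $z_a$ or $z_b$. The colouring remains robust, and no neighbour of $q_i$ receives a colour of $S_i$. This gives the stated bounds on $|L_\phi(q_i)|$.

So we may assume that each hole has one neighbour on $Z$. It remains only to find a robust colouring with the required domain.

### Proof of Corollary C

Give each $p_i$ a colour missing from the list of its neighbour on $B$. Delete $p_0,p_1$ and remove their colours from the lists of their inner neighbours. These neighbours become outer and keep at least three colours. No list on $Z$ or on $C\setminus P$ is affected. Apply Theorem B in the disc form proved above. ∎

### Proof of Theorem A

A chord with both ends on $B$ cuts off a part that can be coloured last. The vertices removed are not in $P$ and are not adjacent to holes. So we may assume that $B$ is induced.

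Choose nonempty sets $A_i\subseteq L(p_i)$ with $|A_0|+|A_1|=4$. Replace $L(p_i)$ by a 3-set containing $A_i$; we will colour $p_i$ from $A_i$. Shrink the other lists on $B$ to size 3.

**The parts beyond $v_0$ and $v_1$.** By planarity, $v_0$ precedes or equals $v_1$ on $B$. If $v_i\ne p_i$, the edge $q_iv_i$ cuts off a part $K_i$ with outer path $p_iq_iv_i$. Let $\kappa_i:L(p_i)\to L(v_i)$ be the bijection given by Lemma 1(a) for $K_i$. If $v_i=p_i$, let $\kappa_i$ be the identity.

Put $V_i=\kappa_i(A_i)$, so that $|V_0|+|V_1|=4$. Let $G'$ be the graph left after discarding these parts. It is bounded by $v_0q_0Zq_1v_1$ and the subpath $B'$ of $B$ from $v_0$ to $v_1$.

It suffices to find a robust colouring of $V(Z)\cup\{v_0,v_1\}$ in $G'$ with $\phi(v_i)\in V_i$. Indeed, we then put $\phi(p_i)=\kappa_i^{-1}(\phi(v_i))\in A_i$, and every admissible colour of $q_i$ extends over $K_i$.

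**Linking.** Let $J$ be a subgraph of $G'$ bounded by a cycle that contains a subpath $R$ of $B'$, with ends $v,u$. Suppose that no chord of this cycle has an end in $R$. Consider the inner vertices of $J$ that are exposed over $R$. Call a vertex of $R$ a *joint* if it is not interior to any of their spans.

Two consecutive joints are the ends of such a span, or else the ends of an edge. In the first case take the bijection between their lists given by Lemma 1(a) for the lens. In the second take any bijection without fixed points. Composing these gives a bijection $\pi:L(v)\to L(u)$, which is the identity if $v=u$.

Given $d\in L(v)$, colour the joints by following these bijections from $d$. For an exposed vertex $y$, every colour not used on the ends of its span then extends over its lens. Delete $R$ and the insides of the lenses, and remove those colours from the lists of the exposed vertices. The exposed vertices become outer and keep at least three colours. We call this *linking $R$ from $d$*.

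**Case 1: no edge joins $Z$ to $B'$.** Take $J=G'$ and $R=B'$. Since $|V_0|+|V_1|=4$, there is $d\in V_0$ with $\pi(d)\in V_1$. Link $B'$ from $d$, and apply Theorem B to the remaining disc graph. This gives a robust colouring of $Z$ and the joints.

**Case 2: some edge joins $Z$ to $B'$.** Such edges do not cross. Let $z_hu_0$ be the one nearest $q_0$, and let $z_ju_1$ be the one nearest $q_1$. They divide $G'$ into a part $J_0\ni q_0$, a middle part $N$, and a part $J_1\ni q_1$. Possibly $N$ is a single edge.

Linking applies in $J_i$ to the subpath of $B'$ from $v_i$ to $u_i$. Let $\pi_i:L(v_i)\to L(u_i)$ be the resulting bijection, and put $U_i=\pi_i(V_i)$. Then $|U_0|+|U_1|=4$.

Colour $N$ so that each $u_i$ receives a colour of $U_i$. If $u_0=u_1$, the sets $U_0,U_1$ intersect and (T1) applies. If $u_0\ne u_1$, use (T1) when the sizes are 1 and 3, and (T2) when both are 2.

In each $J_i$, link from the colour of $V_i$ that $\pi_i$ maps to the colour of $u_i$. Apply Lemma 3 to what remains of $J_i$, with the colour already given to $z_h$ or $z_j$. This gives a robust colouring of $Z$, $N$ and the joints.

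In both cases, the coloured vertices outside $V(Z)\cup\{v_0,v_1\}$ are adjacent to neither hole. Uncolouring them therefore preserves robustness. ∎

## 7. Sharpness

In each example below, no partial $L$-colouring of $C-\{q_0,q_1\}$ that colours $P-\{q_0,q_1\}$ satisfies the conclusion of the Holepunch Theorem.

**Six cannot be replaced by five, for any $k\ge1$.** This extends the example in [1]. Let $B=p_0up_1$. Join $u$ to $q_0,z_k,q_1$, and join $q_0$ to $z_k$ if $k>1$. Put
$$L(p_0)=\{1\},\quad L(u)=\{1,2,3\},\quad L(p_1)=\{2,3,4\},$$
$$L(q_0)=\{1,2,3,5,6\},\quad L(z_k)=\{2,3,5,6,7\},\quad L(q_1)=\{2,3,4,6,7\}.$$
The other $z_j$ have arbitrary 5-lists. Suppose that $\phi$ leaves three colours at each hole.

If $u$ is coloured, the condition at $q_0$ forces $\phi(z_k)=7$. Then $u,z_k,p_1$ remove three distinct colours from $L(q_1)$, a contradiction.

If $u$ is uncoloured, write $\{2,3\}=\{\alpha,\beta\}$ with $\alpha\in L_\phi(q_0)$. The colour $\beta$ is used on $z_k$ or $p_1$, or else is available at $q_1$. So the holes can be coloured to leave no colour for $u$.

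In the next two examples $G$ is a wheel with rim $C$, and all unspecified lists are $\{1,\dots,5\}$.

**The sum 4 cannot be replaced by 3, for any $k\ge1$.** Let $B=p_0up_1$, with lists $\{1\},\{1,2,3\},\{2,3\}$ respectively. Every colouring uses $1,2,3$ on $B$. Each of $4,5$ either appears on $Z$ or can be placed on a hole. This leaves no colour for the centre.

**Lists of size 4 on $Z$ do not suffice, for any $k\ge2$.** Let $B=p_0p_1$, let $L(p_0)=\{1\}$, and give every $z_j$ the list $\{2,3,4,5\}$. Three distinct colours appear on $p_0,z_1,z_2$. The at most two colours still missing from the rim can be placed on the holes. Again no colour is left for the centre.
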